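\documentclass[aps,prd,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vp}{\langle\hat{\varphi}^{2}\rangle}

\begin{document}

\title{Exponentially Convergent Vacuum Polarization and Stress Tensor\\
on the Schwarzschild Metric with a Cosmic String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the renormalized vacuum polarization on a Schwarzschild black hole
threaded by a cosmic string of any deficit angle in terms of the spectra of
explicit tridiagonal matrices. The angular sums are done exactly and no WKB terms
are needed. We prove that the truncation error is exponentially small in the
cutoff, uniformly up to the horizon and up to the string. We also obtain
exponentially convergent expressions for the full stress tensor in the exterior,
and prove that the vacuum polarization increases with the deficit angle and
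towards the string.
\end{abstract}
\maketitle

\section{Introduction}

This paper treats the vacuum polarization and stress tensor of a massless scalar
field in the Hartle-Hawking state, on and outside the horizon of a Schwarzschild
black hole pierced by a straight cosmic string. For every value $0<\alpha\le1$ of
the deficit parameter we obtain both as sums that converge exponentially.

Renormalization on spherically symmetric black holes has traditionally relied on
WKB subtractions \cite{CH,AHS}. The most efficient scheme we know is the extended
coordinate method \cite{TB,TBO}, in which a Hadamard expansion of order $m$
leaves modes of size $O(l^{-2m-3})$. Both approaches remain in use
\cite{Flachi,Shells}. The pragmatic mode-sum method \cite{LO} needs less symmetry
and has been applied to Kerr \cite{LEOM}. In all of these schemes a subtraction
of fixed order leaves a tail that decays as a power of the cutoff, and we know of
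no proven error bound that is uniform up to the horizon.

With a string present, the horizon value of $\vp_{ren}$ was found by Davies and
Sahni \cite{DS} for integer $1/\alpha$, and by Ottewill and Taylor \cite{OTh} for
all $\alpha$, together with the stress tensor there. Off the horizon, the closest
work, and the only calculation we know, is that of Ottewill and Taylor \cite{OT}.
It gives $\vp_{ren}$ for $1/2<\alpha\le1$ as a conditionally convergent triple
sum, which second order WKB terms accelerate to a higher power law. The radial
functions must be recomputed for each $\alpha$. To our knowledge the stress
tensor has not been obtained off the horizon.

Our main result is Eqs.~(\ref{eq:sum}) and (\ref{eq:main}). It removes the
restriction on $\alpha$, replaces the triple sum by a double sum whose radial
data do not depend on $\alpha$, and has an exponentially small error. To our
knowledge this rate is new even without the string. In Sec.~\ref{sec:string} we
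prove that $\vp_{ren}$ is monotonic in $\alpha$ and in latitude and find its
finite part on the string. In Sec.~\ref{sec:stress} we treat the stress tensor
for arbitrary coupling. The paper is entirely analytic.

The method is to expand in radial eigenfunctions rather than angular ones, and it
borrows several ideas. The conformal product form of the metric has been used for
the retarded Green's function \cite{CNOW}. Comparison with a flat space-time
containing a string comes from \cite{OT}, and our angular sums rest on an
identity of \cite{OTh}. Isolating a finite string-induced part is standard on
simpler backgrounds \cite{BS}. The link between smoothed spectral sums and heat
coefficients is discussed in \cite{Fulling}. Our cutoff function, with its order
growing with the cutoff, is the one Tanner \cite{Tanner} used to recover
piecewise analytic functions from Fourier data.

\section{The Spectral Form of the Green's Function}

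Let $f=1-2M/r$ and $\kappa=1/(4M)$, and give $\tau$ period $2\pi/\kappa$ and
$\phi$ period $2\pi$. The Euclidean line element is
\begin{equation}
\dd s^2=r^2(\dd s_\Sigma^2+\dd s_\alpha^2),\qquad
\dd s_\Sigma^2=\frac{f\,\dd\tau^2+f^{-1}\dd r^2}{r^2},\qquad
\dd s_\alpha^2=\dd\theta^2+\alpha^2\sin^2\theta\,\dd\phi^2 .
\end{equation}
The surface $\Sigma$ is complete and real analytic, the horizon being a regular
point, and its Gauss curvature is $K=6M/r-1$. We write $x=(X,\Omega)$ with
$X\in\Sigma$ and $\Omega=(\theta,\phi)$. Direct differentiation gives
\begin{equation}
-r^2\Box=r^{-1}(H+A)\,r,\qquad
H=-\Delta_\Sigma+\frac{2M}{r}-\frac14,\qquad A=-\Delta_\alpha+\frac14 .
\end{equation}
As in \cite{OT}, we take the field to be regular on the string. The orthonormal
eigenfunctions $Y_{lm}$ of $A$ are then proportional to
$e^{im\phi}P_\lambda^{-|m|/\alpha}(\cos\theta)$, with eigenvalues $L^2$, where
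\begin{equation}
L=\lambda+\tfrac12,\qquad \lambda=l-|m|+|m|/\alpha,\qquad l\ge|m| .
\end{equation}
Since $H$ and $A$ commute, the Hartle-Hawking Green's function is
\begin{equation}
\label{eq:G}
G(x,x')=\frac{1}{rr'}\int_0^\infty e^{-tH}(X,X')\,e^{-tA}(\Omega,\Omega')\,\dd t .
\end{equation}

Put $\eta=r/M-1$. On functions $e^{in\kappa\tau}r\,u(\eta)$, the operator $H$
acts on $u\in L^2((1,\infty),\dd\eta)$ as
\begin{equation}
H_n=-\frac{\dd}{\dd\eta}(\eta^2-1)\frac{\dd}{\dd\eta}
+\frac{n^2(1+\eta)^4}{16(\eta^2-1)}-\frac14 .
\end{equation}
We denote its spectral parameter by $\nu^2$. The operator $H_0$ is diagonalized
by the Mehler-Fock transform \cite{DLMF}, with eigenfunctions
$\cP_\nu\equiv P_{-1/2+i\nu}$, $\nu\ge0$, and weight $\nu\tanh\pi\nu$. For
$n\ge1$, we show below that $H_n$ has discrete positive eigenvalues $\nu_{nj}^2$,
with real orthonormal eigenfunctions $u_{nj}$. The diagonal of the kernel of
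$F(\sqrt H)$ is therefore $\int F\,\dd\mu_r$, where the positive measure $\mu_r$
is defined by
\begin{equation}
\label{eq:mu}
\cS[F]\equiv\frac1{r^2}\int F\,\dd\mu_r=\frac{1}{8\pi M^2}\Big\{
\int_0^\infty\nu\tanh\pi\nu\;\cP_\nu(\eta)^2F(\nu)\,\dd\nu
+2\sum_{n=1}^\infty\sum_{j=0}^\infty u_{nj}(\eta)^2F(\nu_{nj})\Big\}.
\end{equation}
By elliptic regularity, the spectral kernel of $H$ and each of its derivatives
have polynomial growth in $\nu$, uniformly on compact subsets of $\Sigma$.

For the flat space-time with a string at zero temperature, $M=0$ and $\Sigma$ is
the hyperbolic plane. The corresponding measure is
\begin{equation}
\dd\mu_0=\frac{1}{2\pi}\,\nu\tanh\pi\nu\,\dd\nu ,
\end{equation}
and we write $\bar\mu_r=\mu_r-\mu_0$. Since $\cP_\nu(1)=1$ and $u_{nj}(1)=0$, the
measure $\bar\mu_r$ vanishes on the horizon.

\section{The Radial Spectrum}

The modes $u_{nj}$ can be found without integrating a differential equation.
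Following Hylleraas's treatment of the hydrogen molecular ion \cite{Hylleraas},
we set $\varrho=n(\eta-1)/2$ and use the orthonormal Laguerre basis
\begin{equation}
e_k=\Big(\frac{n\,k!}{2(k+n)!}\Big)^{1/2}
\varrho^{n/2}e^{-\varrho/2}\mathcal{L}_k^{(n)}(\varrho),\qquad k\ge0 .
\end{equation}
The functions $e^{in\kappa\tau}re_k$ are smooth on $\Sigma$ and decay
exponentially, so they lie in the domain of $H$. Laguerre's equation gives
\begin{equation}
H_n\big(\varrho^{n/2}e^{-\varrho/2}\mathcal{L}_k^{(n)}\big)
=\varrho^{n/2}e^{-\varrho/2}
\Big\{-\varrho\frac{\dd}{\dd\varrho}+(k+n+1)\varrho+n(k+n)-\tfrac14\Big\}
\mathcal{L}_k^{(n)} .
\end{equation}
By the Laguerre recurrence relations, $H_n$ thus has the symmetric tridiagonal
matrix
\begin{equation}
\label{eq:jacobi}
J_{kk}=(k+n)^2+(k+n+1)^2-\tfrac14,\qquad
J_{k,k+1}=-\beta_k,\qquad \beta_k=(k+1)^{1/2}(k+n+1)^{3/2}.
\end{equation}
From $\beta_k\le(k+n+1)(k+1+n/2)$, with $\beta_{-1}=0$, we get
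\begin{equation}
\epsilon_k\equiv J_{kk}-\beta_k-\beta_{k-1}>n(k+n),
\end{equation}
and hence $J\ge\mathrm{diag}(\epsilon_k)\ge1$ as quadratic forms. A solution of
$Jv=0$ with $v_0=1$ obeys
$\beta_k(v_{k+1}-v_k)=\beta_{k-1}(v_k-v_{k-1})+\epsilon_kv_k$, so it increases and
is not square summable. Therefore $J$ is essentially self-adjoint, and its
closure is $H_n$. By the min-max principle its spectrum is discrete, with
$\nu_{nj}^2\ge n(n+j)$. In particular, at most $\Lambda^2(1+\ln\Lambda)$ of the
$\nu_{nj}$ lie below any $\Lambda\ge1$.

\section{Performing the Angular Sums}
\label{sec:angular}

We use the generalized Heine identity, Eq.~(32) of \cite{OTh}. For
$\zeta=\cos\theta\cos\theta'+\sin\theta\sin\theta'\cosh\chi>1$ it states that
\begin{equation}
\label{eq:heine}
\sum_{lm}Y_{lm}(\Omega)Y^*_{lm}(\Omega')Q_\lambda(\zeta)=
\frac{\sinh(\chi/\alpha)}
{4\pi\alpha\sin\theta\sin\theta'\sinh\chi\,[\cosh(\chi/\alpha)-\cos\Delta\phi]} .
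\end{equation}
Divided by $2\pi rr'$, the right side is the flat Green's function $G_{flat}$,
with $\zeta=(\Delta\tau^2+r^2+r'^2)/(2rr')$. Green's identity for Legendre's
equation gives
\begin{equation}
\label{eq:PQ}
\int_1^\infty\cP_\nu(\zeta)Q_\lambda(\zeta)\,\dd\zeta=\frac1{\nu^2+L^2},
\end{equation}
and the integral converges uniformly in $\lambda$ because $0<Q_\lambda\le Q_0$.
So the kernel of $(A+\nu^2)^{-1}$ is the Mehler-Fock transform of
Eq.~(\ref{eq:heine}). With $z=\ln\tan(\theta/2)$ and $\psi=\alpha\Delta\phi$, this
kernel is
\begin{equation}
g_\alpha(\nu;\Omega,\Omega')=\frac1{4\pi\alpha}\int_{|z-z'|}^\infty
\cP_\nu(\zeta)\,\mathrm{Re}\coth\frac{\chi+i\psi}{2\alpha}\,\dd\chi .
\end{equation}
We need two finite quantities built from it.

The first is
\begin{equation}
\label{eq:Psi}
\Psi_\alpha(\nu,\theta)\equiv\sum_{lm}|Y_{lm}|^2
\Big(\frac1{\nu^2+L^2}-\frac1{L^2}\Big)
=\frac1{4\pi\alpha}\int_0^\infty[\cP_\nu(\zeta)-\cP_0(\zeta)]
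\coth\frac{\chi}{2\alpha}\,\dd\chi ,
\end{equation}
where now $\zeta=\cos^2\theta+\sin^2\theta\cosh\chi$. Mehler's integral
\cite{DLMF} shows that $\cP_\nu\le\cP_0$ on $[1,\infty)$, so the integrand has one
sign and the sum and integral may be exchanged. Since also
$\coth(\chi/2\alpha)\le\coth(\chi/2)$, we have
$|\Psi_\alpha|\le|\Psi_1|/\alpha$. For $\alpha=1$ the sum is explicit,
\begin{equation}
\Psi_1(\nu)=-\frac1{2\pi}\sum_{l=0}^\infty
\frac{\nu^2}{(l+\frac12)[\nu^2+(l+\frac12)^2]} ,
\end{equation}
and is a difference of digamma functions. With
$Z=(2\pi)^{-1}\sum_l(l+\frac12)^{-3}$ we obtain, for all $\theta$,
\begin{equation}
\label{eq:Z}
|\Psi_\alpha(\nu,\theta)|\le\frac{Z\nu^2}{\alpha},\qquad
\sum_{lm}\frac{|Y_{lm}|^2}{L^4}\le\frac Z\alpha .
\end{equation}
The second bound follows from the first on letting $\nu\to0$.

The second quantity is $D_\alpha=g_\alpha-g_1$, taken at equal values of
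$\theta$, $\theta'$ and $\psi$:
\begin{equation}
\label{eq:D}
D_\alpha(\nu;\Omega,\Omega')=\frac1{4\pi}\int_{z-z'}^\infty
\cP_\nu(\zeta)\,\mathrm{Re}\,\Xi(\chi+i\psi)\,\dd\chi,\qquad
\Xi(\chi)=\frac1\alpha\coth\frac\chi{2\alpha}-\coth\frac\chi2 .
\end{equation}
We have dropped the modulus in the lower limit because the integrand is odd in
$\chi$. The poles of $\Xi$ at the origin cancel, so $D_\alpha$ is smooth near
coincidence. We denote its value there by $D_\alpha(\nu,\theta)$.

This function decays exponentially in $\nu$. Define $\theta_*\le\pi/2$ by
$\sin\theta_*=\sin\theta\,\sin(\pi\min\{\alpha,\frac12\})$. The open disc of
radius $\theta_*$ about $\Omega$ is an ordinary spherical cap, on which
$D_\alpha(\nu;\Omega,\cdot)$ solves $\Delta_\alpha D=(\nu^2+\frac14)D$. Its mean
over a circle of radius $\gamma$ about $\Omega'$ is therefore
$D_\alpha(\nu;\Omega,\Omega')\cP_\nu(\cos\gamma)$. Both $g_\alpha$ and $g_1$ are
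positive with integral $(\nu^2+\frac14)^{-1}\le4$. Hence, whenever the disc of
radius $d$ about $\Omega'$ lies in the cap,
\begin{equation}
|D_\alpha(\nu;\Omega,\Omega')|\;2\pi\int_0^{d}\cP_\nu(\cos\gamma)\sin\gamma\,
\dd\gamma\le8 .
\end{equation}
The Mehler-Dirichlet formula,
$\cP_\nu(\cos\gamma)=(\sqrt2/\pi)\int_0^\gamma\cosh(\nu u)
(\cos u-\cos\gamma)^{-1/2}\dd u$, shows that this integral grows faster than
$e^{\nu d'}$ for every $d'<d$. Interior elliptic estimates cost only powers of
$\nu$. Thus for each $d'<\theta_*$, near coincidence,
\begin{equation}
\label{eq:decay}
D_\alpha\ \text{and each of its derivatives in }\Omega,\Omega'\text{ are }
O(e^{-\nu d'}).
\end{equation}

\section{Renormalization}
\label{sec:ren}

The difference between the curved and flat radial problems is contained in
\begin{equation}
h(s)=\int e^{-s\nu^2}\dd\bar\mu_r ,
\end{equation}
which does not depend on $\alpha$ or $\theta$. For small $s$ we have the standard
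expansion \cite{Vassilevich}
$e^{-sH}(X,X)\sim e^{s/4}(4\pi s)^{-1}(1+a_1s+a_2s^2+\cdots)$, where, with
$y=2M/r$,
\begin{equation}
a_1=\frac K3-y,\qquad
a_2=\frac{a_1^2}{2}+\frac{K^2}{90}+\frac{\Delta_\Sigma K}{15}
-\frac{\Delta_\Sigma y}{6}.
\end{equation}
Since $K=3y-1$ and $\Delta_\Sigma y=2y-3y^2$, we find $a_1=-1/3$ and $a_2=1/15$.
These are independent of $M$, and so
\begin{equation}
\label{eq:h0}
h(0)=h'(0)=0 .
\end{equation}
In the Appendix we prove that for each $R>2M$ there are constants $C_0$ and
$B\ge1$, depending only on $R/M$, such that
\begin{equation}
\label{eq:gevrey}
|h^{(N)}(s)|\le C_0B^N(N!)^2\qquad
\text{for all } N\ge1,\quad s>0,\quad 2M\le r\le R .
\end{equation}

We now set $X'=X$ in Eq.~(\ref{eq:G}) and subtract the flat version, to get
\begin{equation}
\label{eq:diff}
G-G_{flat}=\frac1{r^2}\sum_{lm}Y_{lm}(\Omega)Y^*_{lm}(\Omega')\rho(L),\qquad
\rho(L)=\int_0^\infty h(t)e^{-tL^2}\dd t .
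\end{equation}
By Eqs.~(\ref{eq:h0}) and (\ref{eq:gevrey}), $\rho(L)=O(L^{-6})$. With
Eq.~(\ref{eq:Z}), this shows that the sum converges absolutely and is continuous
at coincidence. For azimuthal separation, Eq.~(\ref{eq:heine}) and the Hadamard
term (\ref{eq:par}) of the Appendix give
\begin{equation}
G_{flat}=\frac{1}{8\pi^2r^2\alpha^2\sin^2\theta\,(1-\cos\Delta\phi)},\qquad
G_{div}=\frac{1}{8\pi^2r^2\sin^2\theta\,(1-\cos\alpha\Delta\phi)}
-\frac{M}{24\pi^2r^3}+o(1).
\end{equation}
The limit of $G-G_{div}$ is therefore
\begin{equation}
\label{eq:exact}
\vp_{ren}=\vp_{analytic}+\frac1{r^2}\sum_{lm}|Y_{lm}|^2\rho(L),\qquad
\vp_{analytic}=\frac{M}{24\pi^2r^3}
+\frac{1-\alpha^2}{48\pi^2\alpha^2r^2\sin^2\theta}.
\end{equation}
On the horizon $h=0$, and $\vp_{analytic}$ alone reproduces the result of
\cite{OTh}.

\section{Exponential Convergence}
\label{sec:conv}

To evaluate the sum in Eq.~(\ref{eq:exact}) we introduce, for $s>0$,
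\begin{equation}
\label{eq:Phi}
\Phi_\alpha(s)=\int e^{-s\nu^2}\Psi_\alpha(\nu,\theta)\,\dd\bar\mu_r
=\sum_{lm}|Y_{lm}|^2\int_0^\infty[h(s+t)-h(s)]e^{-tL^2}\dd t .
\end{equation}
The two forms agree because
$(\nu^2+L^2)^{-1}-L^{-2}=\int_0^\infty(e^{-t\nu^2}-1)e^{-tL^2}\dd t$ and the
integrand has one sign. The second form extends smoothly to $s=0$, where it is
the sum we want, since $h(0)=0$. The mean value theorem and Eqs.~(\ref{eq:Z}) and
(\ref{eq:gevrey}) give
\begin{equation}
\label{eq:Phibound}
|\Phi_\alpha^{(N)}(s)|\le\frac Z\alpha\sup|h^{(N+1)}|
\le\frac{ZC_0}{\alpha}B^{N+1}[(N+1)!]^2 .
\end{equation}

We recover $\Phi_\alpha(0)$ from the Taylor polynomial of $\Phi_\alpha$ about
$s$. By the first form in Eq.~(\ref{eq:Phi}), this polynomial is a spectral sum
with a smooth cutoff,
\begin{equation}
\label{eq:taylor}
\sum_{j=0}^{N-1}\frac{(-s)^j}{j!}\Phi_\alpha^{(j)}(s)
=\int F_N(s\nu^2)\Psi_\alpha\,\dd\bar\mu_r,\qquad
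F_N(u)=e^{-u}\sum_{j=0}^{N-1}\frac{u^j}{j!}.
\end{equation}
Choose $s=4N/\Lambda^2$, where $1\le N\le c\Lambda$ and $c=(8B)^{-1/2}$. Then
$s<1$ and $N!\,(Bs)^N\le(4BN^2/\Lambda^2)^N\le2^{-N}$. By
Eq.~(\ref{eq:Phibound}), the Taylor remainder is at most
\begin{equation}
\frac{s^N}{N!}\sup|\Phi_\alpha^{(N)}|\le\frac{ZC_0B}{\alpha}(N+1)^2\,2^{-N}.
\end{equation}

Next we discard the modes with $\nu>\Lambda$, for which $u=s\nu^2>4N$. Using
$u^j\le2^N(u/2)^j$ for $j<N$, and $4e^{-3/2}<1$, we find
\begin{equation}
F_N(u)\le2^Ne^{-u/2}\le2^Ne^{-3N/2}e^{-u/8}\le2^{-N}e^{-u/8}.
\end{equation}
By Eq.~(\ref{eq:Z}), the discarded part of Eq.~(\ref{eq:taylor}) is at most
\begin{equation}
\frac{Z\,2^{-N}}{\alpha}\int\nu^2e^{-s\nu^2/8}\,\dd(\mu_r+\mu_0).
\end{equation}
The heat kernels are $O(1/s)$ on the diagonal, so this integral is $O(s^{-2})$
and hence $O(\Lambda^4)$.

What remains of Eq.~(\ref{eq:taylor}), divided by $r^2$, is a proper integral
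plus a finite sum,
\begin{align}
\label{eq:sum}
\vp_{sum}&=\int_0^\Lambda\nu\tanh\pi\nu
\Big(\frac{\cP_\nu(\eta)^2}{8\pi M^2}-\frac1{2\pi r^2}\Big)
F_N\Big(\frac{4N\nu^2}{\Lambda^2}\Big)\Psi_\alpha(\nu,\theta)\,\dd\nu\nonumber\\
&\quad+\frac1{4\pi M^2}\sum_{n\ge1}\ \sum_{\nu_{nj}\le\Lambda}u_{nj}(\eta)^2
F_N\Big(\frac{4N\nu_{nj}^2}{\Lambda^2}\Big)\Psi_\alpha(\nu_{nj},\theta),
\end{align}
with $\Psi_\alpha$ given by Eq.~(\ref{eq:Psi}) and the modes by
Eq.~(\ref{eq:jacobi}). Adding the two errors, we have proved our main result.
\emph{For every $R>2M$ there are constants $c,C>0$, depending only on $R/M$, such
that whenever $1\le N\le c\Lambda$,}
\begin{equation}
\label{eq:main}
\big|\vp_{ren}-\vp_{analytic}-\vp_{sum}\big|
\le\frac{C\,\Lambda^4\,2^{-N}}{\alpha M^2}
\end{equation}
\emph{for all $2M\le r\le R$, $0<\theta<\pi$ and $0<\alpha\le1$.}

The choice $N=\lfloor c\Lambda\rfloor$ makes the error exponentially small in
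$\Lambda$. The choice $N=\lfloor\Lambda/\ln\Lambda\rfloor$ needs no knowledge of
$c$, is admissible for all large $\Lambda$, and still beats every power. The same
proof applies to $\Phi_\alpha'(0)$, with an extra factor $-\nu^2$ in the spectral
sum. It also applies to covariant derivatives on $\Sigma$ of any fixed order,
since the Appendix establishes Eq.~(\ref{eq:gevrey}) for these too. Only the
constants and the power of $\Lambda$ change.

The estimate (\ref{eq:gevrey}) uses only local analyticity and $H\ge0$, which
allows two extensions. In both, the $n=0$ part of $\mu_r$ becomes discrete and
the modes are those of the modified $H$. First, the result holds inside a
Dirichlet mirror at any $r_b>R$, the case computed in \cite{OT}. Second, a field
mass $\mathsf m$ adds $\mathsf m^2r^2$ to $H$ and makes
$h(0)=-\mathsf m^2r^2/(4\pi)$. Then Eq.~(\ref{eq:diff}) holds with $h(t)$
replaced by $h(t)-h(0)$ and with the extra term
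$r^{-2}h(0)g_\alpha(0;\Omega,\Omega')$. At small angular distance $\gamma$,
\begin{equation}
g_1(0;\Omega,\Omega')=\tfrac14\cP_0(-\cos\gamma)
=\frac1{2\pi}\ln\frac8\gamma+o(1),
\end{equation}
while $G_{div}$ gains $(\mathsf m^2/8\pi^2)\ln(r\gamma/\ell)$, where $\ell$ is the
renormalization length. So Eq.~(\ref{eq:main}) holds, with constants depending
also on $\mathsf mM$, once we add
$-(\mathsf m^2/8\pi^2)[\ln(8r/\ell)+2\pi D_\alpha(0,\theta)]$ to
$\vp_{analytic}$. We now return to the massless field.

\section{The Effect of the String}
\label{sec:string}

In the coordinates $(\tau,r,\theta,\alpha\phi)$ the metric is locally that of
Schwarzschild. The Hadamard terms therefore cancel in $\delta W=G-G|_{\alpha=1}$.
For $\Omega\ne\Omega'$ we insert the spectral resolution of $H$ in
Eq.~(\ref{eq:G}) and integrate over $t$, which positivity of
$e^{-tA}(\Omega,\Omega')$ and the Cauchy-Schwarz inequality permit. This gives
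\begin{align}
\label{eq:dW}
\delta W=\frac1{8\pi M^2}\Big\{&\int_0^\infty\nu\tanh\pi\nu\;
\cP_\nu(\eta)\cP_\nu(\eta')D_\alpha(\nu;\Omega,\Omega')\,\dd\nu\nonumber\\
&+2\sum_{n\ge1}\cos(n\kappa\Delta\tau)\sum_ju_{nj}(\eta)u_{nj}(\eta')
D_\alpha(\nu_{nj};\Omega,\Omega')\Big\}.
\end{align}
By Eq.~(\ref{eq:decay}), this expression and all its derivatives converge
exponentially near coincidence, with no smooth cutoff. In particular
\begin{equation}
\label{eq:dw}
\delta w\equiv\vp_{ren}-\vp_{ren}^{\alpha=1}=\cS[D_\alpha(\nu,\theta)] .
\end{equation}
As $\mu_r$ is positive, inequalities for $D_\alpha$ carry over to the black hole.

In the coordinates $(z,\psi)$, the kernel $g_\alpha$ is the Green's function of
$-\partial_z^2-\partial_\psi^2+V$, with $V=(\nu^2+\frac14)\,\mathrm{sech}^2z$, on
a cylinder of circumference $2\pi\alpha$. Let $p_v(z,z')>0$ be the heat kernel of
$-\partial_z^2+V$ on the line. Summing over images in $\psi$, we obtain
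\begin{equation}
\label{eq:images}
D_\alpha(\nu,\theta)=\sum_{k=1}^\infty\int_0^\infty\frac{p_v(z,z)}{\sqrt{\pi v}}
\Big(e^{-\pi^2\alpha^2k^2/v}-e^{-\pi^2k^2/v}\Big)\dd v .
\end{equation}
For $\alpha<1$ each term is positive, and it grows as $\alpha$ decreases. To find
the dependence on $z$, we translate the potential and apply Duhamel's formula.
Because $V'$ is odd, and negative for positive argument,
\begin{equation}
\frac{\dd}{\dd z}p_v(z,z)=\int_0^v\!\dd v'\!\int_0^\infty\!\dd z'\,|V'(z')|
\big[p_{v'}(z,z')p_{v-v'}(z,z')-p_{v'}(z,-z')p_{v-v'}(z,-z')\big].
\end{equation}
For $z,z'>0$ the difference $p_v(z,z')-p_v(z,-z')$ is the Dirichlet heat kernel
of the half-line, and so is positive. Hence $p_v(z,z)$ increases strictly with
$|z|$.

We conclude that \emph{at every $r\ge2M$, the vacuum polarization increases
strictly as $\alpha$ decreases, and for $\alpha<1$ it increases strictly from the
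equator to either pole}. The proof also holds with a mirror. The growth towards
the poles was seen numerically for $\alpha=0.95$ in \cite{OT}.

We can also find the finite part on the string. Written in the variable $\zeta$,
Eq.~(\ref{eq:Psi}) is
\begin{equation}
\Psi_\alpha=\frac1{4\pi\alpha}\int_1^\infty
\frac{\cP_\nu(\zeta)-\cP_0(\zeta)}{\zeta-1}\;
\frac{\tanh(\chi/2)}{\tanh(\chi/2\alpha)}\,\dd\zeta .
\end{equation}
The last factor is at most one, and tends to one as $\theta\to0$ at fixed
$\zeta$. So $\Psi_\alpha\to\Psi_1/\alpha$ by dominated convergence. Since
Eq.~(\ref{eq:main}) is uniform in $\theta$, we may take this limit in
Eq.~(\ref{eq:sum}) before removing the cutoff. This yields the exact relation
\begin{equation}
\lim_{\theta\to0}\Big[\vp_{ren}
-\frac{1-\alpha^2}{48\pi^2\alpha^2r^2\sin^2\theta}\Big]
=\frac1\alpha\vp_{ren}^{\alpha=1}-\frac{1-\alpha}{\alpha}\,\frac{M}{24\pi^2r^3}.
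\end{equation}

\section{The Stress Tensor}
\label{sec:stress}

Let $W$ be the Green's function minus the Hadamard parametrix, and let $w$ and
$w_{ab}$ be the coincidence limits of $W$ and $W_{;ab}$. For a massless field
with coupling $\xi$ on a Ricci-flat background, the renormalized stress tensor is
\cite{BO,TBO}
\begin{equation}
\label{eq:T}
T^a{}_b=-w^a{}_b+(\tfrac12-\xi)w^{;a}{}_{;b}
+\Big[(\xi-\tfrac14)\Box w-\frac{v_1}{8\pi^2}\Big]\delta^a{}_b ,
\end{equation}
where here $v_1=M^2/(15r^6)$. It is conserved and has trace
$T=3(\xi-\frac16)\Box w+v_1/(4\pi^2)$. We split it into its value at $\alpha=1$
and a string-induced part.

The string-induced part is Eq.~(\ref{eq:T}) with $v_1$ omitted and $w$, $w_{ab}$
replaced by $\delta w$, $\delta w_{ab}$. We differentiate Eq.~(\ref{eq:dW}) term
by term. Each term is symmetric in $(r,r')$ and in $(\theta,\theta')$ separately,
and $\Box\,\delta W=0$. Writing $D=D_\alpha(\nu,\theta)$, we find
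\begin{align}
\label{eq:dwab}
\delta w^\tau{}_\tau&=-\frac{\kappa^2}{f}\,\cS[n^2D]+\frac{f'}{4}\delta w_{,r},
\nonumber\\
\delta w^\phi{}_\phi&=\frac{\cS[D^{(2)}]}{r^2\sin^2\theta}
+\frac{\cot\theta}{2r^2}\delta w_{,\theta}+\frac{f}{2r}\delta w_{,r},\nonumber\\
\delta w^\theta{}_\theta&=\frac{\cS[(\nu^2+\frac14)D]}{r^2}
+\frac fr\delta w_{,r}-\delta w^\phi{}_\phi,\nonumber\\
\delta w^r{}_r&=-\delta w^\tau{}_\tau-\delta w^\theta{}_\theta
-\delta w^\phi{}_\phi,\qquad
\delta w_{r\theta}=\frac14\delta w_{,r\theta}-\frac1{2r}\delta w_{,\theta}.
\end{align}
The other components vanish. Here $n^2$ is inserted in the sum in
Eq.~(\ref{eq:mu}) and removes the integral, and
\begin{equation}
D^{(2)}=\partial_\psi^2D_\alpha\big|_{\Omega'=\Omega}
=-\frac1{4\pi}\int_0^\infty\cP_\nu(\zeta)\,\Xi''(\chi)\,\dd\chi .
\end{equation}
Truncating these sums at $\nu=\Lambda$ leaves an error $O(e^{-\Lambda d'})$ for
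any $d'<\theta_*$. As a check, on the horizon the Mehler-Fock inversion formula
gives
\begin{equation}
\cS[D]=\frac{\Xi'(0)}{8\pi^2r^2\sin^2\theta}
=\frac{\alpha^{-2}-1}{48\pi^2r^2\sin^2\theta},\qquad
\cS[D^{(2)}]=-\frac{\Xi'''(0)}{8\pi^2r^2\sin^2\theta}
=\frac{\alpha^{-4}-1}{480\pi^2r^2\sin^2\theta}.
\end{equation}
These match the $\alpha$-dependent terms in Eqs.~(41) and (57) of \cite{OTh}.

It remains to treat $\alpha=1$. For points separated only by an angle $\gamma$,
Eqs.~(\ref{eq:diff}) and (\ref{eq:par}) give
\begin{equation}
r^2W=\sum_{l=0}^\infty\frac{L}{2\pi}P_l(\cos\gamma)\rho(L)
+\frac{M}{24\pi^2r}+\frac{Mf\gamma^2}{160\pi^2r}+O(\gamma^4\ln\gamma).
\end{equation}
As $\rho=O(L^{-6})$, we may differentiate twice at $\gamma=0$, which replaces
$P_l$ by $-\frac12(L^2-\frac14)$. By Eq.~(\ref{eq:h0}),
$L^2\rho(L)=\int_0^\infty[h'(t)-h'(0)]e^{-tL^2}\dd t$, so
$\sum_l(L/2\pi)L^2\rho(L)=\Phi_1'(0)$. Using
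$w^\theta{}_\theta=r^{-2}W_{,\gamma\gamma}+fw_{,r}/(2r)$ in Eq.~(\ref{eq:T}), we
obtain
\begin{equation}
\label{eq:Tthth}
T^\theta{}_\theta=T^\phi{}_\phi=\frac{4\Phi_1'(0)-\Phi_1(0)}{8r^4}
-\frac{Mf}{80\pi^2r^5}-\frac{\xi f}{r}w_{,r}+(\xi-\tfrac14)\Box w
-\frac{M^2}{120\pi^2r^6}.
\end{equation}
Conservation and regularity on the horizon then fix the remaining components
\cite{CF},
\begin{equation}
\label{eq:Trr}
T^r{}_r=\frac1{r^2f}\int_{2M}^r\big[MT+2(r'-3M)T^\theta{}_\theta\big]\dd r',
\qquad T^t{}_t=T-T^r{}_r-2T^\theta{}_\theta .
\end{equation}
By Sec.~\ref{sec:conv}, the cutoff sums give $\Phi_1(0)$, $\Phi_1'(0)$,
$fw_{,r}$ and $\Box w$ with exponentially small error, uniformly for
$2M\le r\le R$. The integral in Eq.~(\ref{eq:Trr}) preserves this uniformity,
because $(r-2M)/(r^2f)$ is bounded. Together with Eq.~(\ref{eq:dwab}), this gives
every component of the stress tensor for every $\alpha$ and $\xi$.

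\section{Conclusions}

We have expressed the vacuum polarization and stress tensor of a Schwarzschild
black hole with a cosmic string through a single set of radial data, the spectra
of the matrices (\ref{eq:jacobi}). The deficit angle enters only through
one-dimensional integrals of Legendre functions. The sums converge exponentially,
and for the vacuum polarization the error bound is uniform both at the horizon
and at the string. The representation also settles how the vacuum polarization
varies with latitude and deficit angle.

The result has limitations. Equation~(\ref{eq:main}) bounds the truncation error
for exact modes, and we have not computed $c$ and $C$ or shown that they can be
chosen uniformly as $R\to\infty$. We have made no numerical comparison with the
extended coordinate method, which is already very accurate at modest cutoffs in
spherical symmetry \cite{TBO}. The improvement proved here is in the rate of
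convergence and in the range of problems covered. Finally, the argument needs a
real Euclidean section, so it does not apply to Kerr as it stands.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We first prove Eq.~(\ref{eq:gevrey}). We use Hadamard's theorem on the
convergence of the elementary solution for analytic coefficients
\cite{Hadamard}. For the wave equation on an analytic surface with an analytic
potential, it states that for small $|t|$ and nearby points
\begin{equation}
\frac{\sin t\sqrt H}{\sqrt H}(X,X')=\frac{\mathrm{sgn}\,t}{2\pi}\,
U(t^2,X,X')\,(t^2-d^2)_+^{-1/2}.
\end{equation}
Here $d$ is the geodesic distance, $U$ is analytic in all its arguments, and
$U(0,X,X)=1$. By finite propagation speed, this local formula gives the kernel of
the global operator, with or without a mirror.

As $d\to0$, the distribution $\mathrm{sgn}\,t\,(t^2-d^2)_+^{-1/2}$ tends to the
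principal value of $1/t$. The pole is the same for the hyperbolic plane, so it
cancels in the difference. Differentiating in $t$, we see that the distribution
\begin{equation}
\Upsilon(t)=\int\cos\nu t\;\dd\bar\mu_r
\end{equation}
is analytic in $(t,X)$ near $t=0$. The region $r\le R$ of $\Sigma$ is compact, so
there is a $\delta\le1$ such that $\Upsilon$ is uniformly bounded for complex
$|t|\le3\delta$. Cauchy's estimate gives
$|\Upsilon^{(j)}(t)|\le Cj!\,\delta^{-j}$ for real $|t|\le2\delta$. Here and below
$C$ denotes constants independent of $j$, $N$, $s$ and $r\le R$. On the whole
line, polynomial growth of $\bar\mu_r$ gives
$\Upsilon=(1-\partial_t^2)^p\Upsilon_0$ for a fixed $p$, where
$\Upsilon_0=\int(1+\nu^2)^{-p}\cos\nu t\,\dd\bar\mu_r$ is bounded. These two
properties are all we use, and they hold equally for any fixed derivative of
$\Upsilon$ with respect to $X$.

Let $\mathcal G_s(t)=(4\pi s)^{-1/2}e^{-t^2/4s}$. Since
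$\int\mathcal G_s\cos\nu t\,\dd t=e^{-s\nu^2}$ and
$\partial_s\mathcal G_s=\partial_t^2\mathcal G_s$,
\begin{equation}
h^{(N)}(s)=\int\Upsilon\,\partial_t^{2N}\mathcal G_s\,\dd t .
\end{equation}
On the complex circle $|t'-t|=|t|/2$ about a real $t\neq0$ we have
$\mathrm{Re}\,t'^2\ge t^2/4$, and so
$|\mathcal G_s(t')|\le\mathcal G_s(t/2)\le2/|t|$. Cauchy's estimate then gives,
for all $s>0$,
\begin{equation}
\label{eq:gauss}
|\partial_t^j\mathcal G_s(t)|\le j!\,(2/|t|)^{j+1}.
\end{equation}
Fix a smooth function $\omega$ equal to $0$ for $|t|\le\delta$ and to $1$ for
$|t|\ge2\delta$, and write
\begin{equation}
h^{(N)}=\int_{-\delta}^{\delta}\Upsilon\,\partial_t^{2N}\mathcal G_s\,\dd t
+\int_{\delta<|t|<2\delta}(1-\omega)\Upsilon\,\partial_t^{2N}\mathcal G_s\,\dd t
+\int\Upsilon_0(1-\partial_t^2)^p
\big(\omega\,\partial_t^{2N}\mathcal G_s\big)\dd t .
\end{equation}
We integrate the first term by parts $2N$ times. The resulting integral is at
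most $C(2N)!\,\delta^{-2N}$, because $\mathcal G_s$ is positive with unit mass.
By Eq.~(\ref{eq:gauss}), the boundary terms are at most
\begin{equation}
C\sum_{j=0}^{2N-1}j!\,\delta^{-j}(2N-1-j)!\,(2/\delta)^{2N-j}
\le C(2N)!\,(2/\delta)^{2N}.
\end{equation}
For $N\ge1$, Eq.~(\ref{eq:gauss}) bounds the other two terms by
$C(2N+2p)!\,(2/\delta)^{2N}$. Finally,
$(2N+2p)!\le4^{N+p}(2p)!\,(2N)!$ and $(2N)!\le4^N(N!)^2$. This proves
Eq.~(\ref{eq:gevrey}) with $B=64/\delta^2$.

We also need the Hadamard parametrix
$(8\pi^2)^{-1}(\Delta^{1/2}/\sigma+V\ln\sigma)$ for two points with the same $X$
and angular distance $\gamma$. Here $2\sigma$ is the squared geodesic distance
and $\Delta$ is the Van Vleck determinant. For a massless field on a Ricci-flat
background, the standard expansions \cite{DF} show that $V$ is of fourth order in
the separation, and that
$\Delta^{1/2}=1+\frac1{360}R_{paqb}R^p{}_c{}^q{}_d
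\sigma^a\sigma^b\sigma^c\sigma^d+\cdots$. The sectional curvatures containing an
angular direction are $(2,-1,-1)M/r^3$, so
\begin{equation}
\Delta^{1/2}=1+\frac{M^2\gamma^4}{60r^2}+O(\gamma^6).
\end{equation}
Let the connecting geodesic have least radius $r_0$, and let $v$ be $r_0$ divided
by the radius at angle $\vartheta$ from its midpoint. Then
$(\dd v/\dd\vartheta)^2=(1-v^2)(1-2Mv/r_0)$, so that
\begin{equation}
v=1-\tfrac12f(r_0)\vartheta^2
+\tfrac1{24}f(r_0)(1-6M/r_0)\vartheta^4+\cdots .
\end{equation}
The length is $2r_0\int_0^{\gamma/2}v^{-2}\dd\vartheta$, with
$r_0=r\,v(\gamma/2)$. This gives
\begin{equation}
2\sigma=r^2\gamma^2\Big[1-\frac{f\gamma^2}{12}
+\frac{f(1+M/r)\gamma^4}{360}+O(\gamma^6)\Big].
\end{equation}
Combining these expansions, we arrive at
\begin{equation}
\label{eq:par}
\frac{r^2\Delta^{1/2}}{\sigma}=\frac1{1-\cos\gamma}-\frac{M}{3r}
-\frac{Mf\gamma^2}{20r}+O(\gamma^4),
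\end{equation}
in agreement with the coefficients listed in \cite{TBO}. For azimuthal separation,
$1-\cos\gamma=\sin^2\theta\,(1-\cos\alpha\Delta\phi)$.

\end{document}
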